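# A short proof of the sublinear approximation theorem for boxicity and cubicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adiga, Babu and Chandran showed that the boxicity and the cubicity of an $n$-vertex graph can be approximated within a factor $o(n)$ in polynomial time. We give a short, self-contained proof in which one algorithm handles both parameters. It outputs a cube representation whose dimension is at most $2n\sqrt{\log\log n/\log n}$ times the boxicity. This recovers their ratio for boxicity and improves their ratio for cubicity by a factor of $\log\log n$.

## 1. Introduction

A *box representation* of dimension $d$ of a graph $G=(V,E)$ assigns to each vertex a product of $d$ closed intervals, so that two distinct vertices are adjacent exactly when their boxes meet. It is a *cube representation* if all the intervals have length 1. The least possible dimensions are the *boxicity* $\operatorname{box}(G)$ and the *cubicity* $\operatorname{cub}(G)$, introduced by Roberts [9]. Both are 0 for complete graphs and positive otherwise, and $\operatorname{box}(G)\le\operatorname{cub}(G)$.

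Logarithms are to base 2. We assume $n=|V|\ge4$, so that $\log\log n\ge1$; smaller graphs have cubicity at most 1 and are trivial to handle. Put
$$\lambda=\sqrt{\frac{\log n}{\log\log n}}.$$

### Previous results

Unless NP = ZPP, neither parameter can be approximated in polynomial time within $n^{1-\varepsilon}$ for any fixed $\varepsilon>0$ (Chalermsook, Laekhanukit and Nanongkai [4]; see [1] for cubicity). To our knowledge, the best ratios for general graphs are those in the main theorem of Adiga, Babu and Chandran, and theirs is the only known proof.

**Theorem A** ([1, Theorem 2]). *Given $G$, one can compute in polynomial time*

1. *a box representation of dimension at most $2\lceil n/\lambda\rceil\operatorname{box}(G)$, and*
2. *a cube representation of dimension at most $2\lceil (n/\lambda)\log\log n\rceil\operatorname{cub}(G)$.*

Their proof has three stages. It first develops a normal form for interval supergraphs ("nice" representations) and uses it to compute exactly the boxicity of a graph with a very large clique. It then writes $G$ as an intersection of such graphs, one for each small block of vertices, and shows that each has boxicity at most $2\operatorname{box}(G)$. Finally it converts boxes into cubes by the constructive form of the Adiga–Chandran theorem [2], which states that $\operatorname{cub}(H)\le\operatorname{box}(H)\lceil\log\alpha(H)\rceil$, where $\alpha$ is the independence number.

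### What is new

We give a shorter proof of a stronger statement.

**Theorem 1.** *There is a deterministic algorithm that, given $G$, computes in time $n^{4+o(1)}$ a cube representation of $G$ of dimension at most $(2n/\lambda)\operatorname{box}(G)$.*

Cubes are boxes, so this output satisfies part 1 of Theorem A. Since $\operatorname{box}(G)\le\operatorname{cub}(G)$, the same output satisfies part 2, even without the factor $\log\log n$.

The simplification is to ignore the non-edges inside each block. The non-edges leaving a block can be handled by orderings of that block, and each ordering gives *unit* intervals by an explicit formula. A second partition into blocks takes care of the ignored pairs. The normal form, the exact boxicity algorithm and the box-to-cube theorem all become unnecessary. The proof uses no external result.

### Sources of the ideas

Exhaustive search on blocks of size about $\lambda$ is the idea of [1]. Describing interval graphs through orderings of endpoints is standard; see Olariu [8] and Caoduro and Sebő [3]. Chandran, Mathew and Rajendraprasad [5] bounded the cubicity of graphs of low chromatic number using cuts that separate the colour classes. They used the fact that $2\operatorname{box}(G)$ unit interval graphs suffice for the non-edges across a cut, which they derived with the help of [2]. Lemmas 2 and 3 prove this fact directly, in a form that can be searched. Our two partitions form a separating system of small sets, as studied by Katona [7].

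## 2. Proof of Theorem 1

We may assume that $G$ is not complete. Let $b=\operatorname{box}(G)\ge1$; the algorithm does not need to know $b$.

Let $A\subseteq V$ be nonempty. A *demand* of $A$ is a pair $(a,v)$ of non-adjacent vertices with $a\in A$ and $v\notin A$. An ordering of $A$ *serves* this demand if $a$ comes before every neighbour of $v$ in $A$.

**Lemma 2.** *Some set of at most $\min(|A|,2b)$ orderings of $A$ serves all demands of $A$.*

*Proof.* An ordering that starts with $a$ serves every demand $(a,v)$, so $|A|$ orderings suffice.

For the bound $2b$, take a box representation of dimension $b$. On each axis, write $[\ell_x,r_x]$ for the interval of a vertex $x$. List $A$ once by increasing $r_x$ and once by decreasing $\ell_x$, breaking ties arbitrarily.

If $(a,v)$ is a demand, then on some axis $r_a<\ell_v$ or $\ell_a>r_v$. In the first case every neighbour $w$ of $v$ satisfies $r_a<\ell_v\le r_w$, so the first list serves $(a,v)$. In the second case every neighbour $w$ of $v$ satisfies $\ell_a>r_v\ge\ell_w$, so the second list does. ∎

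**Lemma 3.** *From an ordering of $A$ one can construct unit intervals, one for each vertex of $G$, such that two intervals are disjoint exactly when their vertices form a demand served by the ordering.*

*Proof.* Let the ordering be $a_1,\dots,a_m$. For $v\notin A$, let $p(v)$ be the position of the first neighbour of $v$ in it, or $m+1$ if there is none. Assign
$$a_i\mapsto[\,i-m,\ i\,],\qquad v\mapsto[\,p(v),\ p(v)+m\,]\quad(v\notin A).$$
The intervals of $A$ all contain $0$, and the others all contain $m+1$. The intervals of $a_i$ and $v$ are disjoint exactly when $i<p(v)$, that is, when $(a_i,v)$ is a served demand. All intervals have length $m$, so scale by $1/m$. ∎

**The blocks.** Let $V=\{0,\dots,n-1\}$, let $k$ be an integer with $2\le k\le\sqrt n$, and put $t=\lceil n/k\rceil\ge k$. Partition $V$ twice: once by the value of $\lfloor v/k\rfloor$, and once by the value of $v\bmod t$. This gives $2t$ *blocks*, each of size at most $k$ because $n\le kt$.

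Two distinct vertices in the same block of the first partition differ by less than $k\le t$, so they lie in different blocks of the second. Hence every non-adjacent pair is a demand of some block.

**The algorithm.**

> For each block, try all sets of at most $k$ orderings, and keep a smallest set that serves all demands of the block. Turn each ordering kept into one coordinate, using Lemma 3.

**Correctness.** By Lemma 2 the search succeeds for every block. By Lemma 3 the intervals of adjacent vertices meet in every coordinate. Every non-adjacent pair is a demand of some block, so its intervals are disjoint in some coordinate. The output is therefore a cube representation of $G$.

**Dimension.** By Lemma 2 each block contributes at most $2b$ coordinates. Also $(k-1)t<n+k-t\le n$. So the dimension is at most
$$4tb\le\frac{4n}{k-1}\,b.\tag{1}$$

**Time.** For each block we try at most $(k!+1)^k\le k^{k^2}$ sets of orderings. A set can be tested in time $O(k^2n)$ by computing the values $p(v)$ for each of its orderings. There are $O(n/k)$ blocks, so the total time, including writing the output, is
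$$O\big(n^2\,k^{k^2+1}\big).\tag{2}$$

**Choice of $k$.** For $n\ge32$ take $k=\lceil2\lambda\rceil+1$. This is allowed, since $\log\log n\ge2$ gives $k\le2+\sqrt{2\log n}\le\sqrt n$. By (1) the dimension is at most $(2n/\lambda)b$. Moreover
$$k^2=(4+o(1))\frac{\log n}{\log\log n},\qquad \log k=\Big(\frac12+o(1)\Big)\log\log n .$$
Hence $k^{k^2+1}=n^{2+o(1)}$, and the time (2) is $n^{4+o(1)}$.

For $4\le n<32$ we have $\lambda\le2$. Applying Lemma 3 to each of the $n$ one-vertex sets gives a cube representation of dimension $n\le(2n/\lambda)b$.

This proves Theorem 1, and with it Theorem A. ∎

*Remark.* The constant 2 can be replaced by any fixed $\varepsilon>0$ once $n$ is large. Taking $k=\lceil4\lambda/\varepsilon\rceil+1$ in (1) and (2) gives dimension at most $(\varepsilon n/\lambda)\operatorname{box}(G)$ in time $n^{2+8/\varepsilon^2+o(1)}$. In particular, the base of the logarithm is immaterial.

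## 3. Related parameters

In [1], Theorem A is combined with known reductions to approximate chain cover number, the threshold dimension of split and co-bipartite graphs, poset dimension, interval dimension and Ferrers dimension. Those deductions apply unchanged. For poset dimension our argument also works directly, with no reduction to graphs. It uses orderings in the manner of Füredi and Kahn [6].

A *realizer* of a poset $P$ is a set of linear extensions such that, whenever $v\not\le a$ in $P$, one of them puts $a$ before $v$. The least size of a realizer is $\dim(P)$.

**Proposition 4.** *Given a poset $P$ with $n\ge4$ elements, one can compute in polynomial time a realizer of size at most $\lceil n/\lambda\rceil\dim(P)$.*

*Proof.* Let $k=\lceil\lambda\rceil$, and partition $P$ into $\lceil n/k\rceil$ blocks of size at most $k$. A demand of a block $A$ is now a pair $(a,v)\in A\times P$ with $v\not\le a$. An ordering of $A$ serves it if $a$ comes before every $w\in A$ with $w\ge v$.

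As before, $|A|$ orderings serve all demands of $A$. So do the restrictions to $A$ of the members of any realizer, since an extension that puts $a$ before $v$ also puts $a$ before every $w\ge v$. By trying at most $k^{k^2}=n^{O(1)}$ sets, we therefore find at most $\dim(P)$ orderings that serve all demands of $A$.

For each ordering $a_1,\dots,a_m$ found, let $p(v)$ be the least $i$ with $a_i\ge v$, or $m+1$ if there is none. If $x\le y$ then $p(x)\le p(y)$. So sorting $P$ by $p$, with ties broken by a fixed linear extension, gives a linear extension of $P$. If the ordering serves $(a_i,v)$, then $p(a_i)\le i<p(v)$, and this extension puts $a_i$ before $v$.

Every pair $(a,v)$ with $v\not\le a$ is a demand of the block containing $a$. The extensions obtained thus form a realizer, of size at most $\lceil n/k\rceil\dim(P)\le\lceil n/\lambda\rceil\dim(P)$. ∎
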